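\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title{Geodesics in CAT(0) Cubical Complexes as Optimal Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geodesic between two points of a CAT(0) cubical complex is the solution of one explicit convex program, whose variables are the times at which each coordinate starts and stops moving. This gives a short and elementary proof of the characterization of geodesics due to Ardila, Owen, and Sullivant, and an algorithm that computes the geodesic without searching through sequences of cubes.
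\end{abstract}

\maketitle

\section{Introduction}

A \emph{cubical complex} is a space assembled from Euclidean unit cubes glued along faces, with distances measured along paths. When it is \emph{CAT(0)}, so that its triangles are at least as thin as Euclidean ones, two points are joined by only one shortest path. Such complexes model the positions of a robot and the shapes of a phylogenetic tree, and in both settings one wants to compute that path.

Ardila, Owen, and Sullivant \cite{AOS} solved this problem for arbitrary CAT(0) cubical complexes. They proved that a polygonal path is the geodesic exactly when it runs through a \emph{valid cube sequence} and satisfies the \emph{Zero-Tension} and \emph{No Shortcut} conditions \cite[Theorem 5.8]{AOS}. From this they obtained an algorithm which repeatedly solves a convex program and modifies the cube sequence \cite[Algorithm 7.2]{AOS}. The goal of this paper is a simpler proof of their characterization, together with a simpler algorithm.

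The idea is to ask \emph{when} each coordinate moves, rather than \emph{where} the path bends. To travel from $x$ to $y$, each coordinate $q$ must change by a known amount $\delta_q$, and a partial order dictates that some of these changes be completed before others begin. If the trip takes one unit of time and coordinate $q$ moves during $[a_q,b_q]$, the constraints on these times are linear. We will see that
\[
d(x,y)^2=\min\Big\{\sum_q\frac{\delta_q^2}{b_q-a_q}\ :\ 0\le a_q<b_q\le 1,\ \ b_q\le a_r \text{ whenever } q<r\Big\}.
\]
Thus a single convex problem covers all cube sequences at once.

In Section \ref{sec:coord} we set up coordinates and the partial order. In Section \ref{sec:sched} we deduce the formula above from the Cauchy--Schwarz inequality, and show that the minimum is recognized by one inequality for each antichain. In Section \ref{sec:char} we derive the characterization of \cite{AOS} from these inequalities. The algorithm is in Section \ref{sec:alg}.

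We use two standard geometric facts, both of which are also used in \cite{AOS}: the uniqueness of geodesics in a CAT(0) space, and the description of a CAT(0) cubical complex by its hyperplanes. The ellipsoid method is quoted only for the bound on the running time. No result of \cite{AOS} is assumed.

\smallskip

\noindent\textbf{Related results in the literature.}
The proof in \cite{AOS} first reduces to the neighborhood of a breakpoint, using the fact that local geodesics are global. There it invokes the theorem of Owen and Provan \cite{OP} on tree space, as extended to orthant spaces by Miller, Owen, and Provan \cite{MOP}. Our proof needs neither step. Haettel, Hoda, and Petyt \cite{HHP} proved the analogous characterization of local geodesics for the $\ell^p$ metrics. Hayashi \cite{Hayashi} was the first to find a path of length at most $d(x,y)+\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$. His method repeatedly replaces breakpoints by midpoints, which it computes with the algorithm of \cite{MOP}. We recover polynomial time without such a subroutine.

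Several of our ingredients have precedents. The poset of Section \ref{sec:coord} is the one used in \cite[Section 4]{AOS}. For orthant spaces, squared coordinates serve as weights on stable sets in \cite{OP}, and Hirai \cite[Section 2]{Hirai} bounds lengths from below by treating blocks of coordinates separately. Our convex program is familiar in scheduling theory, as energy minimization for tasks with precedence constraints \cite{ABDR,SFMT}. It is known there that an optimal schedule runs each task at constant speed \cite{ABDR} and draws constant total power \cite{PSU}. The role of antichains in Theorem \ref{thm:antichain} reflects Stanley's description of the vertices of the chain polytope \cite{Stanley}. Our contribution is to identify the geodesic problem with this program and to derive the theorem of \cite{AOS} from it; we do not know an earlier source for this.

\section{Coordinates on CAT(0) Cubical Complexes}\label{sec:coord}

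Let $X$ be a CAT(0) cubical complex, possibly infinite. A \emph{polygonal path} is a finite concatenation of segments, each lying in a cube. By definition, $d(x,y)$ is the infimum of the lengths of the polygonal paths from $x$ to $y$. A path of this length is a \emph{geodesic}. Since $X$ is CAT(0), it is unique up to parametrization \cite[Proposition II.1.4]{BH}.

Every hyperplane of $X$ divides the vertices into two sides. Fix a base vertex, label the side containing it $0$, and label the other side $1$.

\begin{thm}[Sageev \cite{Sageev}, Roller \cite{Roller}; see also \cite{Chepoi}]\label{thm:sageev}
Let $\calH$ be the set of hyperplanes of $X$. Recording the sides on which a vertex lies identifies the vertices of $X$ with the finitely supported vectors in $\{0,1\}^{\calH}$ whose chosen sides intersect pairwise. The cubes of $X$ are the finite-dimensional faces of $[0,1]^{\calH}$ all of whose vertices are of this kind.
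\end{thm}

Each pair of disjoint sides of distinct hyperplanes $q,r$ therefore imposes a \emph{clause}
\[
z_q=\alpha\quad\text{or}\quad z_r=\beta,
\]
with $\alpha,\beta\in\{0,1\}$. A clause holds at a relative interior point of a face if and only if it holds at all vertices of that face. Hence $X$ is the set of finitely supported points of $[0,1]^{\calH}$ satisfying all the clauses. Moreover, a straight segment contained in $X$ lies in a cube of $X$, namely the smallest face containing its midpoint.

In \cite{AOS} the complex is presented as $X_P$, where $P$ is a \emph{poset with inconsistent pairs}. This presentation is a list of clauses: $X_P\subseteq[0,1]^P$ is defined by ``$z_q=1$ or $z_r=0$'' for $q<r$, and ``$z_q=0$ or $z_r=0$'' for each inconsistent pair $\{q,r\}$.

Fix distinct points $x,y\in X$ for the rest of the paper. Replace the coordinate $z_q$ by $1-z_q$ whenever $x_q>y_q$ or $x_q=y_q=1$. These finitely many reflections take clauses to clauses, and afterwards
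\[
x_q\le y_q\quad\text{and}\quad x_q<1\qquad\text{for all } q\in\calH.
\]
Let $Q$ be the finite set $\{q: y_q>0\}$. For $q,r\in Q$, write $q\to r$ if ``$z_q=1$ or $z_r=0$'' is one of the clauses. Let $<$ be the transitive closure of $\to$.

\begin{lemma}\label{lem:poset}
The following statements hold.
\begin{enumerate}
\item If $q<r$, then every $z\in X$ has $z_q=1$ or $z_r=0$. In particular, $y_q=1$ and $x_r=0$.
\item The relation $<$ is a strict partial order on $Q$.
\item The points of $X$ supported in $Q$ form the set
\[
X_Q=\{z\in[0,1]^Q : z_q=1 \text{ or } z_r=0 \text{ whenever } q<r\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\to r$, then $z_r>0$ forces $z_q=1$, and this implication is transitive. For the last assertion, recall that $y_r>0$ and $x_q<1$.

(2) If $q<q$, then by (1) the function $z_q$ takes exactly the two values $0$ and $1$ on $X$. This is impossible, since $X$ is connected.

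(3) One inclusion is (1). For the other, let $z\in X_Q$ and consider a clause. It holds at $x$, which has no coordinate equal to $1$, so one of its terms has the form $z_r=0$. If it has such a term with $r\notin Q$, then it holds at $z$. Otherwise all such terms fail at $y$, so the clause reads ``$z_q=1$ or $z_r=0$'' with $y_q=1$. Then $q\to r$, and again it holds at $z$.
\end{proof}

For $q\in Q$ put $\delta_q=y_q-x_q\ge0$, and call $q$ \emph{idle} if $\delta_q=0$. If $q<r$, then $x_q<1=y_q$ and $x_r=0<y_r$. So an idle element is comparable to no other element, and it belongs to every maximal antichain of $Q$.

\section{Geodesics and Schedules}\label{sec:sched}

\subsection{The Distance Formula}

\begin{defn}
A \emph{schedule} $\sigma$ assigns to each $q\in Q$ an interval $[a_q,b_q]\subseteq[0,1]$ of length $\tau_q>0$, so that $b_q\le a_r$ whenever $q<r$, and idle elements receive $[0,1]$. Its \emph{energy} is
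\[
E(\sigma)=\sum_{q\in Q}\frac{\delta_q^2}{\tau_q}.
\]
A schedule of least energy is \emph{optimal}.
\end{defn}

Schedules exist, since we may run the non-idle elements one at a time along a linear extension. A bound on the energy keeps every $\tau_q$ away from $0$, so an optimal schedule exists by compactness.

A schedule $\sigma$ defines a path $\gamma_\sigma:[0,1]\to[0,1]^Q$ from $x$ to $y$. Its coordinate $q$ equals $x_q$ up to time $a_q$, is affine on $[a_q,b_q]$, and equals $y_q$ from time $b_q$ on. If $q<r$, then every time $t$ satisfies $t\ge b_q$ or $t\le a_r$, so coordinate $q$ equals $y_q=1$ or coordinate $r$ equals $x_r=0$. Thus $\gamma_\sigma$ is a polygonal path in $X_Q\subseteq X$.

The \emph{weight} of $q$ is its squared speed $w_q=(\delta_q/\tau_q)^2$, and we write $w(S)=\sum_{q\in S}w_q$ for $S\subseteq Q$. The elements \emph{active} at time $t$ form an antichain $M_\sigma(t)=\{q: a_q<t<b_q\}$, and $\norm{\gamma_\sigma'(t)}^2=w(M_\sigma(t))$ for all but finitely many $t$. Therefore
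\begin{equation}\label{eq:energy}
E(\sigma)=\sum_{q\in Q}w_q\tau_q=\int_0^1\norm{\gamma_\sigma'(t)}^2\,dt\ \ge\ \operatorname{length}(\gamma_\sigma)^2 ,
\end{equation}
by Cauchy--Schwarz, with equality if and only if $\gamma_\sigma$ has constant speed.

\begin{thm}[Distance formula]\label{thm:distance}
If $\sigma$ is an optimal schedule, then $d(x,y)^2=E(\sigma)$, and $\gamma_\sigma$ is the geodesic from $x$ to $y$, traversed at constant speed.
\end{thm}

\begin{proof}
Let $\gamma:[0,1]\to X$ be any polygonal path from $x$ to $y$, parametrized with constant speed $L$. For non-idle $q\in Q$, let $b_q$ be the first time at which $\gamma_q=y_q$, and let $a_q$ be the last time before $b_q$ at which $\gamma_q=x_q$. Give the idle elements the interval $[0,1]$.

Suppose that $q<r$. For every $t\in(a_r,b_r]$ we have $\gamma_r(t)\ne x_r=0$. By Lemma \ref{lem:poset}(1) this forces $\gamma_q(t)=1=y_q$, so $b_q\le t$. Hence $b_q\le a_r$, and these intervals form a schedule. By Cauchy--Schwarz, its energy is
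\[
\sum_{q\in Q}\frac{1}{b_q-a_q}\Big(\int_{a_q}^{b_q}\gamma_q'(t)\,dt\Big)^2\ \le\ \sum_{q\in Q}\int_0^1\gamma_q'(t)^2\,dt\ \le\ L^2.
\]
So $E(\sigma)\le L^2$, and taking the infimum over $\gamma$ gives $E(\sigma)\le d(x,y)^2$. On the other hand, \eqref{eq:energy} gives $d(x,y)^2\le\operatorname{length}(\gamma_\sigma)^2\le E(\sigma)$. Equality holds throughout.
\end{proof}

\subsection{The Antichain Condition}

\begin{thm}[Antichain Condition]\label{thm:antichain}
A schedule $\sigma$ is optimal if and only if $w(M)\le E(\sigma)$ for every antichain $M$ of $Q$.
\end{thm}

\begin{proof}
Assume that the inequalities hold, and let $\tilde\sigma$ be any schedule, with lengths $\tilde\tau_q$. From $(\tau_q-\tilde\tau_q)^2\ge0$ we get $\delta_q^2/\tilde\tau_q=w_q\tau_q^2/\tilde\tau_q\ge 2w_q\tau_q-w_q\tilde\tau_q$, where $w$ denotes the weights of $\sigma$. Summing over $q$,
\[
E(\tilde\sigma)\ \ge\ 2E(\sigma)-\sum_{q\in Q}w_q\tilde\tau_q\ =\ 2E(\sigma)-\int_0^1 w(M_{\tilde\sigma}(t))\,dt\ \ge\ E(\sigma).
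\]

Conversely, let $\sigma$ be optimal. Weights are non-negative, so it suffices to consider a maximal antichain $M$. Every element outside $M$ lies either below or above some element of $M$, but not both. Assign the endpoints $(0,0)$ to the elements below $M$, $(0,1)$ to those in $M$, and $(1,1)$ to those above $M$. This assignment $\sigma_M$ meets all the requirements of a schedule except that some lengths may vanish. So for $0\le s<1$ the combination $(1-s)\sigma+s\sigma_M$ is a schedule, with lengths $(1-s)\tau_q+s\mathbf 1_M(q)$. The derivative of its energy at $s=0$ is
\[
-\sum_{q\in Q}w_q\big(\mathbf 1_M(q)-\tau_q\big)=E(\sigma)-w(M),
\]
and optimality makes this non-negative.
\end{proof}

\begin{ex}
Let $Q=\{1,2,3,4\}$ with $1<3$, $2<3$, and $2<4$. The maximal antichains are $\{1,2\}$, $\{1,4\}$, and $\{3,4\}$, and $X_Q$ consists of three squares arranged in an L. Let $x$ be the origin. Consider the schedule which runs $1$ and $2$ together and then $3$ and $4$ together, timed so that the speed is constant. Its path passes through the inner corner of the L. Write $E$ for its energy.

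If $y=(1,1,1,\frac12)$, the weights are $\frac12E,\frac12E,\frac45E,\frac15E$. No antichain weighs more than $E$, so this path is the geodesic.

If $y=(1,1,\frac12,1)$, then $\{1,4\}$ weighs $\frac{13}{10}E$, so there is a shorter path. Indeed, the intervals $[0,\frac23]$, $[0,\frac12]$, $[\frac23,1]$, $[\frac12,1]$ have energy $\frac{25}4$ and weights $\frac94,4,\frac94,4$. Every maximal antichain now weighs $\frac{25}4$, so $d(x,y)=\frac52$.
\end{ex}

\section{The Characterization of Geodesics}\label{sec:char}

We begin with the definitions of \cite{AOS}. Given an order ideal $I$ of $Q$ and a set $M$ of maximal elements of $I$, let $C(I,M)$ be the cube of $X_Q$ on which $z_q=1$ for $q\in I\setminus M$, $z_q=0$ for $q\notin I$, and the coordinates in $M$ are free.

\begin{defn}
The cubes $C_i=C(I_i,M_i)$, $1\le i\le k$, form a \emph{valid cube sequence} if $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_k=Q$ and each $M_i$ is a maximal antichain of $Q$ containing $I_i\setminus I_{i-1}$. A path \emph{runs through} this sequence if it consists of nondegenerate segments $[p_{i-1},p_i]\subseteq C_i$, $1\le i\le k$, with $p_0=x$ and $p_k=y$.
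\end{defn}

Being a maximal antichain, $M_i$ is the set of all maximal elements of $I_i$. Let $u_i$ be the unit vector in the direction of $p_i-p_{i-1}$, and write $u|_S$ for the restriction of a vector $u$ to the coordinates in $S$.

\begin{defn}
A path running through a valid cube sequence satisfies the \emph{Zero-Tension Condition} if $u_i$ and $u_{i+1}$ agree on $M_i\cap M_{i+1}$ for $1\le i<k$.

It satisfies the \emph{No Shortcut Condition} if, for $1\le i<k$ and all partitions $M_i\setminus M_{i+1}=A\sqcup B$ and $M_{i+1}\setminus M_i=A'\sqcup B'$ such that $(M_i\setminus A)\cup A'$ is an antichain,
\begin{equation}\label{eq:ns}
\norm{u_i|_A}\cdot\norm{u_{i+1}|_{B'}}\ \ge\ \norm{u_i|_B}\cdot\norm{u_{i+1}|_{A'}}.
\end{equation}
The parts are allowed to be empty.
\end{defn}

\begin{remark}
Our wording differs from that of \cite{AOS} in three small ways. First, they require $C_1$ and $C_k$ to be the smallest cubes containing $x$ and $y$. This conflicts with the maximality of $M_1$ when $x$ is a vertex, so we only ask that these cubes contain $x$ and $y$. Second, they require $N=(M_i\setminus A)\cup A'$ to be the set of free coordinates of a cube in the interval between $C_i$ and $C_{i+1}$. This happens exactly when $N$ is an antichain, the cube being $C(I_i\cup A',N)$. Third, they omit the case in which both partitions are trivial. In that case either the right side of \eqref{eq:ns} vanishes, or $N=M_i\cup M_{i+1}$ is not an antichain.
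\end{remark}

The next lemma translates both conditions into the language of schedules.

\begin{lemma}\label{lem:dictionary}
Let $\gamma:[0,1]\to X$ be a path of constant speed $L$ which runs through a valid cube sequence, reaches $p_i$ at time $t_i$, and satisfies the Zero-Tension Condition. Then $\gamma=\gamma_\sigma$ for a schedule $\sigma$ whose active set on $(t_{i-1},t_i)$ is $M_i$, and $w(M_i)=E(\sigma)=L^2$ for all $i$. Furthermore, \eqref{eq:ns} is equivalent to $w(A')\le w(A)$.
\end{lemma}

\begin{proof}
An element $q$ joins $M_i$ when it enters $I_i$. It stays until some element above it enters, and it never returns. So the intervals $[t_{i-1},t_i]$ with $q\in M_i$ have as their union an interval $[a_q,b_q]$, and $b_q\le a_r$ whenever $q<r$. Idle elements lie in every $M_i$, so this is a schedule $\sigma$. The coordinate $\gamma_q$ is constant before $a_q$ and after $b_q$. In between it is affine, by the Zero-Tension Condition. Hence $\gamma=\gamma_\sigma$, and constant speed gives $w(M_i)=E(\sigma)=L^2$.

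Since $w(M_i)=w(M_{i+1})$, we have $w(A)+w(B)=w(A')+w(B')$. Call this number $W$. It is positive, because $M_{i+1}\setminus M_i$ contains the non-empty set $I_{i+1}\setminus I_i$ and has no idle elements. For $S\subseteq M_j$ we have $\norm{u_j|_S}^2=w(S)/L^2$. So squaring \eqref{eq:ns} turns it into
\[
w(A)\big(W-w(A')\big)\ \ge\ \big(W-w(A)\big)\,w(A'),
\]
which says that $w(A)\ge w(A')$.
\end{proof}

\begin{thm}[Ardila--Owen--Sullivant]\label{thm:main}
A path from $x$ to $y$ in a CAT(0) cubical complex is the geodesic if and only if it runs through a valid cube sequence and satisfies the Zero-Tension and No Shortcut Conditions.
\end{thm}

\begin{proof}
By Theorem \ref{thm:distance} and uniqueness, the geodesic is $\gamma_\sigma$ for an optimal schedule $\sigma$, and it has constant speed. Let $0=t_0<\dots<t_k=1$ be the distinct numbers among $0$, $1$, and the endpoints $a_q,b_q$. Put
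\begin{equation}\label{eq:sequence}
p_i=\gamma_\sigma(t_i),\qquad I_i=\{q: a_q<t_i\},\qquad M_i=\{q\in I_i: b_q\ge t_i\}.
\end{equation}
Then $I_i$ is an order ideal, and $M_i$ is the active set on $(t_{i-1},t_i)$. It consists of maximal elements of $I_i$ and contains $I_i\setminus I_{i-1}$. Constant speed gives $w(M_i)=E(\sigma)>0$. An element outside $M_i$ is not idle, so it has positive weight. By Theorem \ref{thm:antichain}, then, $M_i$ is a maximal antichain. The active set changes at each of $t_1,\dots,t_{k-1}$, and $I_i$ determines $M_i$, so the ideals increase strictly. Thus the cubes $C_i=C(I_i,M_i)$ form a valid cube sequence.

Each $q\notin M_i$ is comparable to an element of $M_i$. If $q$ is below that element, then $b_q\le t_{i-1}$, so $q\in I_i$ and coordinate $q$ equals $y_q=1$ on $[t_{i-1},t_i]$. If $q$ is above it, then $a_q\ge t_i$, so $q\notin I_i$ and coordinate $q$ equals $x_q=0$ there. Hence $[p_{i-1},p_i]\subseteq C_i$. The Zero-Tension Condition holds because the path has constant speed and each coordinate has constant velocity while it is active. Finally, if $(M_i\setminus A)\cup A'$ is an antichain, then Theorem \ref{thm:antichain} gives $E(\sigma)-w(A)+w(A')\le E(\sigma)$. By Lemma \ref{lem:dictionary}, this is the No Shortcut Condition.

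\medskip

Conversely, suppose that a path satisfies the conditions, and write it as $\gamma_\sigma$ using Lemma \ref{lem:dictionary}. By Theorems \ref{thm:distance} and \ref{thm:antichain}, it is enough to prove that $w(M)\le E(\sigma)$ for every antichain $M$. Let $J$ be the order ideal generated by $M$. For $1\le i<k$, set
\[
A_i=\{q\in J\setminus M: b_q=t_i\},\qquad A_i'=\{r\in J: a_r=t_i\}.
\]
These are subsets of $M_i\setminus M_{i+1}$ and $M_{i+1}\setminus M_i$, respectively. Suppose that $q\in M_i$ is comparable to $r\in A_i'$. Since $a_q<t_i=a_r$, we must have $q<r$. Then $q\in J\setminus M$ and $t_i\le b_q\le a_r=t_i$, so $q\in A_i$. This shows that $(M_i\setminus A_i)\cup A_i'$ is an antichain, and the No Shortcut Condition yields $w(A_i')\le w(A_i)$.

The sets $A_i'$ partition $J\setminus M_1$, while the sets $A_i$ are disjoint subsets of $J\setminus M$. Summing over $i$, we obtain
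\[
w(J)-w(M_1)\ \le\ w(J\setminus M_1)\ \le\ w(J\setminus M)\ =\ w(J)-w(M).
\]
Therefore $w(M)\le w(M_1)=E(\sigma)$.
\end{proof}

\section{Computing Geodesics with One Convex Program}\label{sec:alg}

The algorithm depends only on Theorem \ref{thm:distance}. The first half of the proof of Theorem \ref{thm:main} shows that the cube sequence it reports is valid.

\begin{alg}\label{alg:main}
\textbf{[Geodesics by scheduling].}\\
Input: A finite poset with inconsistent pairs $P$, and distinct points $x,y\in X_P$.\\
Output: The breakpoints of the geodesic from $x$ to $y$, and a valid cube sequence containing it.
\begin{enumerate}
\item Reflect the coordinates and construct the poset $Q$ as in Section \ref{sec:coord}. Let $n$ be the number of non-idle elements.
\item Introduce variables $a_q,b_q,e_q$ for each non-idle $q$. Minimize $f=\sum_q e_q$ over the set $K\subseteq\rr^{3n}$ defined by
\begin{gather*}
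0\le a_q\le b_q\le 1,\qquad b_q\le a_r\ \text{ for } q<r,\\
0\le e_q\le(n+2)^2,\qquad e_q(b_q-a_q)\ge\delta_q^2 .
\end{gather*}
\item Give the idle elements the interval $[0,1]$, sort the endpoints, and return the points $p_i$ and cubes $C(I_i,M_i)$ of \eqref{eq:sequence}, with the reflections undone.
\end{enumerate}
\end{alg}

Given the linear constraints, the last one can be rewritten as $\norm{(2\delta_q,\ e_q-\tau_q)}\le e_q+\tau_q$, where $\tau_q=b_q-a_q$. So $K$ is compact and convex, and Step 2 is a second-order cone program. The touring problems solved at each iteration in \cite{AOS} are programs of the same kind.

\subsection{Correctness of the Algorithm}

\begin{thm}\label{thm:correct}
The minimum of $f$ on $K$ is $d(x,y)^2$. Any minimizer gives an optimal schedule, so Algorithm \ref{alg:main} returns the geodesic.
\end{thm}

\begin{proof}
Every point of $K$ gives a schedule of energy at most $f$. In the other direction, running the non-idle elements one at a time, each for time $1/n$, costs energy at most $n^2$. Hence an optimal schedule has $\delta_q^2/\tau_q\le n^2$ for all $q$. Setting $e_q=\delta_q^2/\tau_q$ turns it into a point of $K$ at which $f$ equals its energy. Now apply Theorem \ref{thm:distance}.
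\end{proof}

\subsection{Running Time}

As in \cite{AOS}, the exact algorithm presupposes that a convex program can be solved exactly. For a bound in terms of bit operations we solve it approximately, using the following standard result.

\begin{thm}[{\cite[Section 4.3]{GLS}}]\label{thm:gls}
Let $K\subseteq\rr^m$ be a compact convex set given by a membership oracle, by a rational point $c$, and by positive rationals $\rho,R$ such that $K$ contains the ball of radius $\rho$ about $c$ and lies in the ball of radius $R$ about $c$. Given a rational linear function $f$ and a rational $\eta>0$, one can find in oracle-polynomial time a rational point $\xi$ within distance $\eta$ of $K$ such that $f(\xi)\le f(\xi')+\eta$ whenever the ball of radius $\eta$ about $\xi'$ lies in $K$.
\end{thm}

\begin{thm}\label{thm:poly}
Given $P$, distinct rational points $x,y\in X_P$, and a rational $0<\epsilon\le1$, one can compute a polygonal path from $x$ to $y$ in $X_P$ with at most $2|P|+1$ segments and length at most $d(x,y)+\epsilon$. The running time is polynomial in $|P|$ and the bit sizes of $x$, $y$, and $\epsilon$.
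\end{thm}

\begin{proof}
Step 1 takes polynomial time, and so does testing a rational point for membership in $K$. Number the non-idle elements $1,\dots,n$ along a linear extension, and let $c$ be the point
\[
a_j=\frac{2j-1}{2n+1},\qquad b_j=\frac{2j}{2n+1},\qquad e_j=4n+3.
\]
Put $\rho=1/(8n+4)$. Changing each coordinate of $c$ by at most $\rho$ preserves the linear constraints and leaves $b_j-a_j\ge 1/(4n+2)$ and $e_j\ge4n+2$. Since $\delta_j\le 1$, the ball of radius $\rho$ about $c$ lies in $K$. We may take $R=3n(n+2)^2$.

Apply Theorem \ref{thm:gls} with $\eta=\epsilon^2/(169n^3)<\rho$, and let $\xi^*$ minimize $f$ on $K$. By convexity, $K$ contains the ball of radius $\eta$ about $\xi^*+(\eta/\rho)(c-\xi^*)$. Hence $f(\xi)\le f(\xi^*)+\eta f(c)/\rho+\eta$. Again by convexity, $K$ contains the rational point $\bar\xi=(\rho\xi+\eta c)/(\rho+\eta)$. Since $f(c)/\rho\le 84n^3$,
\[
f(\bar\xi)\ \le\ f(\xi^*)+\eta+2\eta f(c)/\rho\ \le\ d(x,y)^2+\epsilon^2 .
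\]
Let $\sigma$ be the schedule given by $\bar\xi$. By \eqref{eq:energy}, the path $\gamma_\sigma$ has length at most $d(x,y)+\epsilon$. It can bend only at the $2n$ rational times $a_j,b_j$, so its breakpoints are easily computed.
\end{proof}

The path of Theorem \ref{thm:poly} need not visit exactly the same cubes as the geodesic, since an approximate solution does not reveal which endpoints of the optimal schedule coincide. We leave the following question open.

\begin{pr}
For rational $x$ and $y$, can the exact cube sequence of the geodesic be found in polynomially many bit operations?
\end{pr}

\end{document}
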